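# A short algebraic proof of the automorphism theorem for first-order differential operators on a supermanifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabowski, Kotov and Poncin determined all automorphisms of the Lie superalgebra of first-order differential operators on a smooth supermanifold. We prove their theorem in four short lemmas. The proof uses no Pursell–Shanks theorem, no splitting of the supermanifold, and no locality argument or coordinate computation for cocycles. It rests on two facts. The functions form the largest abelian ideal, and a linear map that kills all multiples of the squares $Z(u)^2$, for vector fields $Z$ and functions $u$ with Grassmann coefficients, is zero.

## 1. The theorem

Supermanifolds are real, smooth, Hausdorff, second countable and connected. Let $\mathcal M$ be one, of dimension $p|q$, with underlying manifold $M$. Write $A=A_0\oplus A_1$ for its algebra of functions and $\mathcal X=\operatorname{Der}A$ for its vector fields. The Lie superalgebra of first-order differential operators is
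$$\mathcal D^1(\mathcal M)=A\oplus\mathcal X,\qquad [f,g]=0,\qquad [X,f]=X(f),$$
with the usual bracket on $\mathcal X$. Primes refer to a second supermanifold $\mathcal M'$. A diffeomorphism $\varphi:\mathcal M\to\mathcal M'$ induces the isomorphism $\varphi_*D=(\varphi^{-1})^*\circ D\circ\varphi^*$ from $\mathcal D^1(\mathcal M)$ to $\mathcal D^1(\mathcal M')$.

Put $X\cdot f=(-1)^{|X||f|}fX$. A *cocycle* is an even $\mathbb R$-linear map $\gamma:\mathcal X\to A$ such that
$$\gamma([X,Y])=X(\gamma(Y))-(-1)^{|X||Y|}Y(\gamma(X)).$$
A *divergence* is a cocycle satisfying $\gamma(X\cdot f)=\gamma(X)f+X(f)$. An even 1-form $\omega$ is the same as an even $A$-linear map $i_\omega:\mathcal X\to A$. By Cartan's formula, $\omega$ is closed exactly when $i_\omega$ is a cocycle.

**Theorem** (Grabowski–Kotov–Poncin). *Let $\mathcal M$ and $\mathcal M'$ have dimensions other than $0|0$ and $0|1$, and let $\gamma_0$ be a divergence on $\mathcal M$. An even linear map $\Phi:\mathcal D^1(\mathcal M)\to\mathcal D^1(\mathcal M')$ is an isomorphism of Lie superalgebras if and only if*
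$$\Phi(f+X)=\varphi_*X+(\varphi^{-1})^*\big(\kappa f+a\gamma_0(X)+i_\omega(X)\big),\tag{1}$$
*where $\varphi:\mathcal M\to\mathcal M'$ is a diffeomorphism, $\kappa,a\in\mathbb R$, $\kappa\ne0$, and $\omega$ is a closed even 1-form. The data $\varphi,\kappa,a,\omega$ are uniquely determined by $\Phi$.*

For $\mathcal M'=\mathcal M$ this is the main theorem of [GKP], Theorem 6 in the arXiv numbering. No continuity or locality of $\Phi$ is assumed. The statement fails in dimension $0|1$ [GKP, §3]. In dimension $0|0$ we have $\mathcal D^1=\mathbb R$, so (1) holds trivially, but $\gamma_0=0$ and $a$ is not unique. From now on these two dimensions are excluded.

### Previous work

The only proof of the theorem that I know is that of [GKP]. It has four parts.

1. The ideal $A$ is characterized by ad-nilpotence. This uses a splitting of $\mathcal M$, the associated Euler grading and an argument from [GKP0].
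2. The diffeomorphism comes from the super Pursell–Shanks theorem, the main result of [GKP0]. Exceptional automorphisms of $\mathcal X$ in dimensions $1|1$ and $0|2$ must then be ruled out.
3. Cocycles are shown to be local by writing vector fields as sums of commutators with controlled supports. This relies on earlier structure theorems for ordinary vector fields.
4. Local cocycles are computed in coordinates, using the local structure theory of differential operators, and the results are patched together.

The case $q=0$ is referred to Grabowski and Poncin [GP]. They recover the product of functions algebraically and quote the known classification of cocycles on an ordinary manifold (see De Wilde–Lecomte [DL]). Skryabin [S] developed a general algebraic theory of degree one cohomology for Lie algebras of derivations of commutative rings.

### What is new

The contribution is the proof. Part 1 is replaced by a direct argument about abelian ideals (Lemma 1). Parts 2–4 are replaced by two applications of one vanishing principle (Lemma 2). The first recovers the product of functions (Lemma 3), and the second classifies the cocycles globally (Lemma 4). The dimensions $p|0$, $1|1$ and $0|2$ are not exceptional. No result of the papers just cited is used.

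Some ideas are borrowed. Lemma 3 is a shortened super version of an argument with the squares $Z(u)^2$ in [GP, §3]. Commuting a cocycle with multiplication operators to bound its order is a familiar method, used in [S] and [GKP]. The expression $[Y,uX]-[uY,X]$ is a classical tool and also appears in [GKP, §2]. Signs are handled by the "even rules" principle of [DM, §1.7].

### Standard facts used

The *body* of a function is the ordinary smooth function it induces on $M$. An even function whose body vanishes nowhere is invertible. We also use three textbook facts.

* **(F1)** Bump functions and partitions of unity exist in $A_0$ [K]. Hence every smooth function on $M$ is the body of an even function, and a function killed by all of $\mathcal X$ is a real constant.
* **(F2)** The manifold $M$ embeds in some $\mathbb R^n$ (Whitney).
* **(F3)** Every even isomorphism of *associative* algebras $A\to A'$ equals $(\varphi^{-1})^*$ for a unique diffeomorphism $\varphi:\mathcal M\to\mathcal M'$ [K, §2.15].

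## 2. The largest abelian ideal

**Lemma 1.** *Every graded abelian ideal $J$ of $\mathcal D^1(\mathcal M)$ is contained in $A$.*

*Proof.* The space $P=[J,A]$ is a Lie ideal contained in $J\cap A$. Put $N=[\mathcal X,P]\subset P$. Then $\mathcal X(N)\subset N$. Also $AN\subset N$, because $\mathcal X$ is an $A$-module.

Take homogeneous $D\in J$, $f\in A$ and $n\in N$. Both $n$ and $fn$ lie in $J$ and so commute with $D$. Therefore
$$0=[D,fn]=[D,f]\,n .$$
Thus $PN=0$. In particular, every element of $N$ has square zero, and hence has zero body.

Suppose $0\ne n\in N$. In some chart $n=\sum_I n_I(x)\xi^I$, with $n_I(x_0)\neq0$ for some $I$ and $x_0$. Apply to $n$ the fields $\partial_{\xi^i}$, $i\in I$, each multiplied by a bump function equal to $1$ near $x_0$. The result is an element of $N$ whose body at $x_0$ is $\pm n_I(x_0)\ne0$, a contradiction. So $N=0$, and $P\subset\mathbb R$ by (F1).

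If $J\not\subset A$, there are therefore homogeneous $D\in J$ and $f\in A$ with $[D,f]=1$. For every $g\in A$ the Leibniz rule gives
$$g=[D,fg]-(-1)^{|D||f|}f[D,g]\in\mathbb R+\mathbb Rf .$$
So $\dim_{\mathbb R}A\le2$, which happens only in the excluded dimensions. ∎

## 3. A vanishing principle

We first remove the signs. Let $\Lambda$ be the Grassmann algebra on generators $\theta_1,\theta_2,\dots$; each of its elements involves finitely many of them. For a super vector space $V$, put
$$\widehat V=(\Lambda\otimes V)_0 .$$
An even multilinear map $F$ extends by the sign rule to a $\Lambda_0$-multilinear map of the hatted spaces, which we also call $F$. Extension respects composition and turns signed permutations of arguments into plain permutations. We recover $F(v_1,\dots,v_r)$ by substituting $1\otimes v_i$ for even $v_i$ and $\theta_i\otimes v_i$ for odd $v_i$. So a multilinear identity holds with its Koszul signs if and only if it holds without signs on the hatted spaces.

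In particular, $\widehat A$ is an ordinary commutative algebra. The space $\widehat{\mathcal X}$ is an $\widehat A$-module and an ordinary Lie algebra acting on $\widehat A$ by derivations, with
$$X\cdot f=fX,\qquad (fX)(g)=f\,X(g),\qquad [Y,fX]=f[Y,X]+Y(f)X.\tag{2}$$

**Lemma 2.**

*(a) There are finitely many homogeneous $Z_i\in\mathcal X$ and $u_i\in A$, with $|Z_i|=|u_i|$, such that $\sum_iZ_i(u_i)=1$.*

*(b) Let $V$ be $\widehat A$ or $\widehat{\mathcal X}$, and let $L:V\to\widehat A$ be $\Lambda_0$-linear. If $L(Z(u)^2v)=0$ for all $Z\in\widehat{\mathcal X}$, $u\in\widehat A$ and $v\in V$, then $L=0$.*

*Proof.* Suppose $p>0$. Lift the components of an embedding $M\to\mathbb R^n$ to even functions $u_1,\dots,u_n$. In a small chart around any point, some $\partial_{x^1}u_j$ is invertible. There the equation $\sum_iZ_i(u_i)=1$ is solved by $Z_j=(\partial_{x^1}u_j)^{-1}\partial_{x^1}$ and $Z_i=0$ for $i\neq j$. A partition of unity combines these local solutions into global even fields $Z_i$, proving (a).

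The function $s=\sum_iZ_i(u_i)^2$ has everywhere positive body, so it is invertible. Hence $L(v)=\sum_iL(Z_i(u_i)^2s^{-1}v)=0$, proving (b).

Suppose $p=0$. Then $A$ is the Grassmann algebra on $\xi^1,\dots,\xi^q$ with $q\ge2$, and $\partial_{\xi^1}(\xi^1)=1$ proves (a). Given $v$, choose four generators of $\Lambda$ that do not occur in $L(v)$, and call them $\theta_1,\dots,\theta_4$. Put
$$Z=\theta_1\partial_{\xi^1}+\theta_3\partial_{\xi^2},\qquad u=\xi^1\theta_2+\xi^2\theta_4 .$$
Then $Z(u)=\theta_1\theta_2+\theta_3\theta_4$, so
$$0=L(Z(u)^2v)=2\theta_1\theta_2\theta_3\theta_4\,L(v).$$
By the choice of the generators, $L(v)=0$. ∎

## 4. Recovering the product

**Lemma 3.** *Let $\alpha:A\to A'$ be an even linear bijection with $\alpha(1)=1$ and $\alpha\mathcal X\alpha^{-1}=\mathcal X'$. Then $\alpha$ is an algebra isomorphism.*

*Proof.* Write $X'=\alpha X\alpha^{-1}$ and pass to the hatted spaces. Fix $k\in\widehat A$, and put
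$$S(h)=\alpha^{-1}\big(\alpha(k)\alpha(h)\big),\qquad B(h,g)=S(gh)-gS(h).$$
For $X\in\widehat{\mathcal X}$ we have $S\circ X=\alpha^{-1}\circ(\alpha(k)X')\circ\alpha$. By hypothesis this is again given by an element of $\widehat{\mathcal X}$, so it is a derivation.

Expand $S(X(fg))$ once by the Leibniz rule for $X$ and once by the Leibniz rule for $S\circ X$. Comparing the results gives
$$B(X(f),g)=-B(X(g),f),\qquad\text{and in particular}\qquad B(X(u),u)=0 .$$
Apply the first identity with $X=hZ(u)Z$ and $f=u$, and then the second with $X=hZ(g)Z$:
$$B\big(Z(u)^2h,\,g\big)=-B\big(hZ(u)Z(g),\,u\big)=0 .$$
By Lemma 2(b), applied to $B(\,\cdot\,,g)$, we get $B=0$. Hence $S(g)=gS(1)=kg$, that is, $\alpha(k)\alpha(g)=\alpha(kg)$. This identity descends to $A$. ∎

## 5. The cocycles

**Lemma 4.** *For every cocycle $\gamma$ there is a unique $a\in\mathbb R$ such that*
$$\gamma(X\cdot f)=\gamma(X)f+aX(f)\qquad\text{for all }X\in\mathcal X,\ f\in A .$$

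*Proof.* Put $b(X,f)=\gamma(X\cdot f)-\gamma(X)f$ and pass to the hatted spaces. Write the cocycle identity for $(Y,fX)$ and subtract $f$ times the identity for $(Y,X)$. By (2), the result is
$$Y(b(X,f))=b([Y,X],f)+b(X,Y(f)).\tag{3}$$

We claim that $b$ is $\widehat A$-linear in its first argument. Fix $f,g\in\widehat A$ and put
$$L(W)=b(gW,f)-g\,b(W,f).$$
Write (3) with $gY$ in place of $Y$, and subtract $g$ times (3). The left sides cancel. On the right, use
$$[gY,X]=g[Y,X]-X(g)Y,\qquad b(X,gh)-g\,b(X,h)=b(hX,g),$$
where the second identity is immediate from the definition of $b$. We obtain
$$L([Y,X])=b(X(g)Y,f)-b(Y(f)X,g).\tag{4}$$

For any $u\in\widehat A$, the right side of (4) takes the same value whether we replace $X$ by $uX$ or $Y$ by $uY$. Therefore $L$ kills
$$[Y,uX]-[uY,X]=Y(u)X+X(u)Y .$$
For $X=Z$ and $Y=Z(u)W-\tfrac12W(u)Z$, this vector field equals $Z(u)^2W$. Lemma 2(b) gives $L=0$, proving the claim.

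Now (4) reads
$$X(g)\,b(Y,f)=b(X,g)\,Y(f).$$
The variables occur in the same order on both sides, so this identity holds as written on $\mathcal X$ and $A$. Substitute $(X,g)=(Z_i,u_i)$ from Lemma 2(a) and sum over $i$:
$$b(Y,f)=aY(f),\qquad\text{where }a=\sum_ib(Z_i,u_i)\in A_0 .$$

Inserting this in (3) leaves $Y(a)X(f)=0$, which likewise holds on $\mathcal X$ and $A$. Substituting $(X,f)=(Z_i,u_i)$ and summing gives $Y(a)=0$ for all $Y$. So $a\in\mathbb R$ by (F1). Finally, any constant with the stated property equals $\sum_ib(Z_i,u_i)$, so $a$ is unique. ∎

## 6. Proof of the theorem

For a real number $\kappa\ne0$ and an even linear map $\gamma:\mathcal X\to A$, put
$$\Psi_{\kappa,\gamma}(f+X)=\kappa f+\gamma(X)+X .$$
This is an even linear bijection of $\mathcal D^1(\mathcal M)$. It always preserves the brackets $[f,g]$ and $[X,f]$. It preserves the brackets $[X,Y]$ exactly when $\gamma$ is a cocycle. The map (1) equals $\varphi_*\circ\Psi_{\kappa,\,a\gamma_0+i_\omega}$, so it is an isomorphism.

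Conversely, let $\Phi$ be an isomorphism. Lemma 1, applied to $\Phi(A)$ and $\Phi^{-1}(A')$, gives $\Phi(A)=A'$. Hence $\Phi$ induces a bijection $X\mapsto X'$ from $\mathcal X$ to $\mathcal X'$, where $X'$ is the vector field part of $\Phi(X)$. Applying $\Phi$ to $[X,f]=X(f)$ gives
$$\Phi(X(f))=X'(\Phi(f)).$$
Taking $f=1$ shows that $\kappa=\Phi(1)$ is a constant, which is nonzero because $\Phi$ is injective.

The map $\alpha=\kappa^{-1}\Phi|_A$ thus satisfies $\alpha(1)=1$ and $\alpha X\alpha^{-1}=X'$. By Lemma 3 and (F3), $\alpha=(\varphi^{-1})^*$ for a diffeomorphism $\varphi$, and then $X'=\varphi_*X$. It follows that
$$\varphi_*^{-1}\circ\Phi=\Psi_{\kappa,\gamma}$$
for some even linear $\gamma$. As this map is an automorphism, $\gamma$ is a cocycle. Take $a$ from Lemma 4. Then $\gamma-a\gamma_0$ is an $A$-linear cocycle, so it equals $i_\omega$ for a closed even 1-form $\omega$. This proves (1).

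For uniqueness, (1) forces $\kappa=\Phi(1)$ and $(\varphi^{-1})^*=\kappa^{-1}\Phi|_A$. These determine $\varphi$ and then $\gamma=a\gamma_0+i_\omega$. Lemma 4 determines $a$, and hence $\omega$. ∎

Two further statements of [GKP] follow at once.

* For $\mathcal M'=\mathcal M$, the homomorphism $\Phi\mapsto\varphi$ is split by $\varphi\mapsto\varphi_*$. So $\operatorname{Aut}\mathcal D^1(\mathcal M)$ is the semidirect product of $\operatorname{Diff}(\mathcal M)$ with the normal subgroup of all $\Psi_{\kappa,\gamma}$ for which $\gamma$ is a cocycle.
* The coboundaries are the exact forms, so the even part of the first cohomology is $H^1_0(\mathcal X,A)=\mathbb R\gamma_0\oplus H^1_{\mathrm{DR},0}(\mathcal M)$.

## Appendix. Existence of a divergence

The theorem takes $\gamma_0$ as given, so its proof is complete. That a divergence always exists is a separate result, proved in [GKP, §6] with Berezinian densities. For completeness, here is a version of that construction without Berezinians.

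In a chart $z=(x,\xi)$ with a positive function $\rho(x)$, write $\partial_k=\partial/\partial z^k$ and define
$$\gamma_z\Big(\sum_k\partial_k\cdot g^k\Big)=\rho^{-1}\sum_k\partial_k(\rho g^k).$$
The Leibniz rule gives $\gamma_z(X\cdot f)=\gamma_z(X)f+X(f)$. On the hatted spaces, the cocycle defect
$$R(Y,X)=\gamma_z([Y,X])-Y(\gamma_z(X))+X(\gamma_z(Y))$$
is skew and satisfies
$$R(Y,fX)-fR(Y,X)=[Y,X](f)+X(Y(f))-Y(X(f))=0 .$$
So the defect is bilinear over functions, also before hatting. It vanishes on coordinate fields because $\gamma_z(\partial_k)=\partial_k\log\rho$. Hence $\gamma_z$ is a divergence on the chart.

To glue these, we use the Gawędzki–Batchelor theorem [Ga, B]: the structure sheaf of $\mathcal M$ is isomorphic to the sheaf of sections of $\bigwedge E$ for some vector bundle $E\to M$. Choose metrics on $M$ and $E$. Use only charts in which $x$ are coordinates on $M$ and $\xi$ is an orthonormal frame of $E$, and let $\rho\,|dx|$ be the Riemannian density.

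Let $z'=(y,\eta)$ be a second such chart, so that $\xi=O(y)\eta$ with $O$ orthogonal. Both $\gamma_z$ and $\gamma_{z'}$ kill $\partial_{\eta^r}=\sum_sO^s_r\,\partial_{\xi^s}$. Moreover,
$$\partial_{y^j}=\sum_i\frac{\partial x^i}{\partial y^j}\,\partial_{x^i}+\sum_{r,s}C^r_s\,\xi^s\partial_{\xi^r},\qquad C=(\partial_{y^j}O)O^{-1}.$$
The matrix $C$ is skew-symmetric. Writing $\operatorname{div}$ for the Riemannian divergence on $M$, we get
$$\gamma_z(\partial_{y^j})=\operatorname{div}(\partial_{y^j})-\operatorname{tr}C=\operatorname{div}(\partial_{y^j})=\gamma_{z'}(\partial_{y^j}).$$
The difference $\gamma_z-\gamma_{z'}$ is linear over functions and kills a basis, so it vanishes on the overlap. The $\gamma_z$ therefore glue to a divergence on $\mathcal M$. ∎
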